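\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbf P}
\newcommand{\expe}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Tra}{\mathrm{Tra}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\bp}{\bar p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\olle}{H\"aggstr\"om}

\title{Recurrence, transience and speed of dynamical\\ random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dynamical random walk each step is resampled at rate one. Benjamini, \olle, Peres and Steif, and then Hoffman, determined for which $d$ simple random walk on $\Z^d$ switches between recurrence and transience at exceptional times.

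We solve this problem on every finitely generated group. If the group is not virtually cyclic, then a symmetric walk, with no moment assumption, has exceptional times if and only if its return probabilities satisfy $\sum np_n=\infty$, and we compute their Hausdorff dimension. On virtually cyclic groups we settle the finitely supported case, where the answer can depend on the generating set. We also show that the law of large numbers, which holds at all times on $\Z^d$, can fail on groups. There is a finitely supported symmetric walk of positive speed on a solvable group whose lower speed is zero on a set of times of dimension one.
\end{abstract}

\section{Introduction}

Take a random walk and redraw each of its steps at the rings of a Poisson clock. At a given time one sees an ordinary random walk. As time runs one sees uncountably many, and an almost sure property may fail for some of them.

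To be precise, let $G$ be a countably infinite group and let $\mu$ be a symmetric probability measure whose support generates $G$. Let $X_1(t),X_2(t),\dots$, $t\in[0,1]$, be independent right-continuous processes. Each starts with law $\mu$, and is replaced by an independent sample from $\mu$ whenever its own rate one clock rings. The dynamical random walk is
$$S_n(t)=X_1(t)X_2(t)\cdots X_n(t).$$

The model is due to Benjamini, \olle, Peres and Steif \cite{BHPS}. They call a property \emph{dynamically stable} if a.s.\ it holds for all $t$, and \emph{dynamically sensitive} if it fails at some times. They proved that the law of large numbers for real sums is stable, and so is recurrence on $\Z$ for bounded centered steps (see \cite{KLM} for $2+\epsilon$ moments). Transience on $\Z^d$ is stable for $d\ge5$, and fails on a nonempty set of times of dimension $(4-d)/2$ for $d=3,4$. Hoffman \cite{H} showed that recurrence on $\Z^2$ fails on a set of dimension one. Amir and Hoffman \cite{AH} then found times at which the planar walk abandons the origin but keeps visiting its neighbors.

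On $\Z^d$, changing one step moves the rest of the path by a bounded vector. On a general group it may reflect, rotate or shear the rest of the path. This can matter. Prigent and Roberts \cite{PR} found transient times, of dimension $1/2$, for a one-dimensional walk in which a resampled step reverses the future. Benjamini and Brieussel \cite{BB} observed that noise sensitivity on the infinite dihedral group depends on the step distribution.

The static theory on groups rests on Varopoulos' classification of recurrent groups and on the law of large numbers for the distance. In this paper we find the dynamical form of both. The classification is given by Theorems \ref{main} and \ref{cyclic}. For transient walks on abelian groups, Theorem \ref{main} is essentially contained in \cite{BHPS}. Its recurrent case goes beyond \cite{H} already on $\Z^2$, since the steps are arbitrary. The law of large numbers turns out to be only half stable (Theorem \ref{speed}).

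The proof of the classification has three parts. For transient walks we use a second moment argument as in \cite{BHPS}, with the noncommutative H\"older inequality in place of commutativity. For recurrent walks we keep the division into long segments from \cite{H,AH}, but replace the planar hitting estimates by ones that involve only return probabilities. For virtually cyclic groups we use a martingale for the pair of walks. The counterexample to the law of large numbers is built from permutational wreath products and inverted orbits, tools developed in \cite{BE,AV}.

\section{Definitions, Notation and Main Results}

If $A$ is an event concerning the steps, $A(t)$ is that event for the steps at time $t$, and similarly for random variables. We omit $t$ when it is fixed. Put
$$p_n(x)=\prob(S_n=x),\qquad p_n=p_n(\id),\qquad \bp_n=p_{2\lfloor n/2\rfloor}.$$
Define
\begin{align*}
\Rec&=\{t:\ S(t)\text{ visits every point of $G$ infinitely often}\},\\
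\Tra&=\{t:\ S(t)\text{ visits every point of $G$ finitely often}\}.
\end{align*}
By \cite{AH} a time may lie in neither set, so there are two notions of exceptional time. If $\mu$ is recurrent let $\Exc=[0,1]\setminus\Rec$ and $\Exc^*=\Tra$. If $\mu$ is transient let $\Exc=[0,1]\setminus\Tra$ and $\Exc^*=\Rec$. Thus $\Exc^*\subset\Exc$. Our results hold for both notions. We write $\dim$ for Hausdorff dimension.

\begin{thm}\label{main}
Suppose that $p_n=O(1/n)$. This holds for every transient $\mu$, and for every $\mu$ if $G$ is finitely generated and not virtually cyclic.
\begin{enumerate}
\item If $\sum np_n<\infty$, then $\Exc=\emptyset$ a.s.
\item If $\sum np_n=\infty$, then a.s.\ $\Exc^*\ne\emptyset$ and
$$\dim\Exc^*=\dim\Exc=\sup\Big\{\alpha\ge0:\ \sum_n n^{1-\alpha}p_n=\infty\Big\}.$$
In particular the dimension is $1$ if $\mu$ is recurrent.
\end{enumerate}
\end{thm}

The series $\sum np_n$ diverges exactly when two independent copies of the walk intersect infinitely often \cite{LPS}. So this intersection property is equivalent to the existence of exceptional times.

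An infinite virtually cyclic group has two ends. Let $\sigma(x)=1$ if $x$ fixes them and $\sigma(x)=-1$ if $x$ exchanges them.

\begin{thm}\label{cyclic}
Let $G$ be virtually cyclic and let $\mu$ be finitely supported. If $\sigma$ is constant on $\supp\mu$, then $\Exc=\emptyset$ a.s. Otherwise $\dim\Exc^*=\dim\Exc=1/2$ a.s.
\end{thm}

For example, on $\langle a,b\mid a^2=b^2=\id\rangle$ recurrence is stable for the uniform measure on $\{a,b\}$ and sensitive for the uniform measure on $\{a,b,ab,ba\}$.

We use the following classical facts, due to Gromov, Bass, Guivarc'h and Varopoulos (see \cite{HSC,W}). An infinite finitely generated group has a growth degree $D\in\{1,2,\dots,\infty\}$, and $D=1$ exactly when it is virtually cyclic. For finitely supported $\mu$ we have $p_{2n}\asymp n^{-D/2}$ if $D<\infty$, and $p_{2n}$ decays faster than every power if $D=\infty$. The two theorems therefore give a complete list.

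\begin{cor}\label{table}
If $\mu$ is finitely supported, then almost surely:
\begin{center}
\begin{tabular}{l|l|l}
growth degree & fixed times & exceptional times\\ \hline
$D=1$, $\sigma$ constant on $\supp\mu$ & recurrent & none\\
$D=1$, $\sigma$ not constant on $\supp\mu$ & recurrent & dimension $1/2$\\
$D=2$ & recurrent & dimension $1$\\
$D=3$ & transient & dimension $1/2$\\
$D=4$ (e.g.\ the Heisenberg group) & transient & exist, dimension $0$\\
$5\le D\le\infty$ & transient & none
\end{tabular}
\end{center}
\end{cor}

For finitely supported $\mu$ let $|\cdot|$ be a word length and let $\ell=\lim\expe|S_n|/n$ be the speed. By Kingman's theorem $|S_n(t)|/n\to\ell$ a.s.\ for each fixed $t$.

\begin{thm}\label{speed}
\begin{enumerate}
\item For every finitely supported $\mu$, almost surely
$$\limsup_n|S_n(t)|/n=\ell\quad\text{for all }t.$$
\item There are a finitely generated solvable group and a finitely supported symmetric $\mu$ on it with $\ell>0$ such that, almost surely,
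$$\dim\Big\{t:\ \liminf_n|S_n(t)|/n=0\Big\}=1.$$
\end{enumerate}
\end{thm}

The letters $c$ and $C$ denote positive constants that may change between occurrences. They may depend on $\mu$ and on other data held fixed, but never on $n$, $k$ or $t$. Logarithms are natural.

\section{Proof of Theorem \ref{main}}

We first collect facts about the walk, and then give two general lower bounds on dimension. The last two subsections treat transient and recurrent walks.

\subsection{Random Walk Lemmas}

\begin{lemma}\label{union}
If $A$ depends on the first $n$ steps and $I\subset[0,1]$ is an interval, then
$\prob(A(t)\text{ for some }t\in I)\le(1+n|I|)\prob(A)$.
\end{lemma}

\begin{proof}
Given the clocks, the first $n$ steps run through a finite list of configurations during $I$, each with law $\mu^{\otimes n}$. The expected length of the list is $1+n|I|$.
\end{proof}

The next lemma says that independent steps spread the walk out just as well when they are scattered among frozen ones. Trace inequalities were used for a related purpose by Tiep and Vu \cite{TV}.

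\begin{lemma}\label{holder}
Let $\xi_1,\dots,\xi_k$ be independent with law $\mu$. For all $x,x_0,\dots,x_k\in G$,
$$\prob(x_0\xi_1x_1\cdots\xi_kx_k=x)\le\bp_k .$$
The sequence $\bp_k$ is nonincreasing. For even $a<b$ we have $\sum_{a\le j<b}p_j(x)\le\sum_{a\le j<b}p_j$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the left regular representation, and let $\tr A=\langle A\delta_\id,\delta_\id\rangle$ be the trace on the von Neumann algebra it generates. The operator $P=\sum_y\mu(y)\lambda(y)$ is a self-adjoint contraction, and $\tr P^j=p_j$. Hence $\bp_k$ is nonincreasing.

Let $k\ge1$. The noncommutative H\"older inequality \cite{FK} states that $|\tr(A_1\cdots A_k)|\le\prod_i\|A_i\|_k$, where $\|A\|_k=(\tr|A|^k)^{1/k}$. This norm is unchanged by multiplication with unitaries. So the probability in question is
$$\tr\big(\lambda(x^{-1}x_0)P\lambda(x_1)\cdots P\lambda(x_k)\big)\le\tr|P|^k\le\bp_k .$$
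Finally, $P^{2j}(I+P)$ is a positive operator with constant diagonal, so none of its matrix entries exceeds the diagonal ones. Summing over $j$ gives the last claim.
\end{proof}

In particular $p_n(x)\le\bp_n$, and for $0\le\gamma\le1$
\begin{equation}\label{compare}
\sum_{n\le N}(n+1)^\gamma\bp_n\le3\sum_{n\le N}(n+1)^\gamma p_n .
\end{equation}

\begin{lemma}\label{decay}
If $\mu$ is transient, or if $G$ is finitely generated and not virtually cyclic, then $p_n=O(1/n)$.
\end{lemma}

\begin{proof}
In the first case $n\bp_n\le\sum_j\bp_j<\infty$. In the second, write $\mu=a\mu_0+(1-a)\mu_1$ with $a>0$, where $\mu_0$ is uniform on a finite symmetric generating subset of $\supp\mu$. Condition on which steps are drawn from $\mu_0$, and on the values of the others. Since $D\ge2$, Lemma \ref{holder} applied to $\mu_0$ gives $p_n\le C\,\expe(K+1)^{-1}$, where $K$ is binomial $(n,a)$. This is $O(1/n)$.
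\end{proof}

Let $T$ be the first return time to $\id$, and put
$$q(n)=\prob(T>n),\qquad g(u)=\sum_{0\le j<u}p_j\quad(u\in\R).$$

\begin{lemma}\label{qn}
We have $q(n)\le1/g(n+1)$, and for all $x,y\in G$
$$\prob(yS_i\ne x\text{ for }1\le i\le n)\le C_{x,y}\,q(n).$$
If $\mu$ is recurrent and $p_n=O(1/n)$, then $q(n)g(n)\to1$.
\end{lemma}

\begin{proof}
Splitting at the last visit to $\id$ gives $\sum_{j\le N}p_jq(N-j)=1$. The choice $N=n$ yields the first claim. The choice $N=2n$ yields
$$1\le g(n+1)q(n)+\bp_n\sum_{i<n}q(i).$$
The last term tends to $0$ under the hypotheses of the third claim, which follows.

For the second claim we may assume $x=\id\neq y$. Choose $l$ with $\prob(S_l=y,T>l)>0$. Then
$$q(n)\ge q(n+l)\ge\prob(S_l=y,T>l)\,\prob(yS_i\ne\id\text{ for }1\le i\le n).\qedhere$$
\end{proof}

\subsection{Two Lemmas on Hausdorff Dimension}

For $0<\gamma\le1$, call a probability measure $\nu$ on $[0,1]$ a \emph{$\gamma$-measure} if $\nu(I)\le C|I|^\gamma$ for all intervals $I$. The first lemma is the category and codimension argument familiar from limsup random fractals \cite{KPX}.

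\begin{lemma}\label{limsup}
Let $A^x_n$ be events that each depend on finitely many steps, where $x$ ranges over a countable set. Let $U$ be the set of $t$ such that, for every $x$, the event $A_n^x(t)$ holds for infinitely many $n$. Suppose that for every $\gamma$-measure $\nu$, every countable dense $Q\subset\supp\nu$ and every $x$, there are a.s.\ infinitely many $n$ such that $A^x_n(t)$ holds for some $t\in Q$. Then a.s.\ $U\ne\emptyset$ and $\dim U\ge1-\gamma$.
\end{lemma}

\begin{proof}
Fix $\nu$ and $Q$. Almost surely no clock rings at a time in $Q$. Apply the hypothesis to the normalized restriction of $\nu$ to each rational open interval that meets $\supp\nu$. It follows that for all $x$ and $m$ the set $\bigcup_{n\ge m}\{t:A_n^x(t)\}$ contains a dense open subset of $\supp\nu$. By Baire's theorem $U$ a.s.\ meets $\supp\nu$. Taking Lebesgue measure shows that $U\ne\emptyset$.

Now let $0<\alpha<1-\gamma$. Let $\Gamma\subset[0,1]$ be an independent dyadic fractal percolation with retention probability $2^{-\alpha}$. With positive probability $\dim\Gamma=1-\alpha>\gamma$ \cite{Ha}, and then $\Gamma$ carries a $\gamma$-measure by Frostman's lemma. By the first paragraph and Fubini's theorem, a.s.\ $\prob(\Gamma\cap U\ne\emptyset\mid U)>0$. But $\Gamma$ meets a set of diameter $r$ with probability at most $Cr^\alpha$, so it a.s.\ misses any given set of dimension less than $\alpha$. Hence $\dim U\ge\alpha$.
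\end{proof}

\begin{lemma}\label{weights}
Let $0<\beta<1$. Suppose that $V_n\ge0$ is a function of the first $n$ steps, and that for all $n$:
\begin{enumerate}
\item $\expe V_n\ge1$;
\item $\expe[V_n(0)V_n(t)]\le Ct^{-\beta}$ for $0<t\le1$;
\item $\expe[V_n;S_i=x]\le w_i(x)$ for $i\le n/2$, where $\sum_iw_i(x)<\infty$ for each $x\in G$.
\end{enumerate}
Then $\dim\Tra\ge1-\beta$ a.s.
\end{lemma}

\begin{proof}
Choose integers $m(x)$ with $\sum_x\sum_{i\ge m(x)}w_i(x)\le1/2$, and put
$$B_n=\{S_i\ne x\text{ whenever }m(x)\le i\le n/2\}.$$
These events decrease, and $\expe[V_n;B_n]\ge1/2$. Consider the random measures $\rho_n(dt)=V_n(t)\one_{B_n(t)}\,dt$ on $[0,1]$.

For $0<\alpha<1-\beta$ the energy $\iint|s-t|^{-\alpha}\rho_n(ds)\rho_n(dt)$ has bounded expectation, and it dominates the square of the total mass. By the Paley--Zygmund and Markov inequalities there is $M$ such that, with probability bounded below, $\rho_n$ has mass at least $1/4$ and energy at most $M$. With positive probability this happens for infinitely many $n$. A weak limit $\rho$ along such $n$ is nonzero and has finite energy. It is carried by the closure of $\{t:B_n(t)\}$ for every $n$.

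A point of all these closures at which no clock rings satisfies every $B_n$, so it lies in $\Tra$. The rings are countable and $\rho$ has no atoms. Thus $\rho$ is carried by $\Tra$, and $\dim\Tra\ge\alpha$ with positive probability. Changing finitely many steps translates the rest of the path on the left, which does not affect $\Tra$. Kolmogorov's zero-one law finishes the proof.
\end{proof}

\subsection{Transient Walks}

\begin{lemma}\label{returns}
Let $0<\gamma\le1$ and suppose that $\sum n^\gamma p_n=\infty$. Let $\nu$ be a $\gamma$-measure and let $Q$ be a countable dense subset of $\supp\nu$. For $x\in G$ let $E_x$ be the event that for infinitely many $n$ there is $t\in Q$ with $S_n(t)=x$. Then $\prob(E_x)=1$.
\end{lemma}

\begin{proof}
Put
$$Z_N=\sum_{n\le N}(n+1)^\gamma\,\nu\{t:S_n(t)=\id\},\qquad H_N=\sum_{n\le N}(n+1)^\gamma\bp_n .$$
By (\ref{compare}), $\expe Z_N\ge H_N/3\to\infty$.

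Fix $n$, $s$ and $t$. Let $K$ be the number of the first $n$ steps that are resampled between times $s$ and $t$. Condition on the set of these indices and on the first $n$ steps at time $s$, which are independent of that set. Then $S_{n+j}(t)$ is a product of fixed elements and $K+j$ independent steps. Lemma \ref{holder} gives
\begin{equation}\label{twopoint}
\prob(S_n(s)=\id,\ S_{n+j}(t)=\id)\le p_n\,\expe\,\bp_{K+j}.
\end{equation}
Since $K$ is binomial $(n,1-e^{-|s-t|})$,
$$\prob(K\le k)\le e\,\expe\,e^{-K/(k+1)}\le e\exp\Big(-\frac{n|s-t|}{4(k+1)}\Big).$$
As $\nu$ is a $\gamma$-measure, it follows that, uniformly in $s$,
$$\int\prob(K\le k)\,\nu(dt)\le C\Big(\frac{k+1}{n+1}\Big)^\gamma .$$
Using $(n+j+1)^\gamma\le(n+1)^\gamma+j^\gamma$ and $K\le n$, we obtain
\begin{align*}
&\sum_{j=0}^{N-n}(n+j+1)^\gamma\int\expe\,\bp_{K+j}\,\nu(dt)\\
&\qquad\le(n+1)^\gamma\sum_{k\le N}\bp_k\int\prob(K\le k)\,\nu(dt)+\sum_{j\le N}j^\gamma\bp_j\le CH_N .
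\end{align*}
With (\ref{twopoint}) this gives $\expe Z_N^2\le CH_N^2$. By the Paley--Zygmund inequality, $Z_N\to\infty$ with positive probability. The set $\{t:S_n(t)=\id\}$ is a finite union of intervals and $\nu$ has no atoms, so this set meets $Q$ whenever it has positive measure. Hence $\prob(E_\id)>0$.

It remains to prove a zero-one law. If $S_n(t)=x$ for some $t\in Q$, select the first such $t$ in a fixed enumeration. Given the trajectories of the first $n$ steps, $X_{n+1}(t)$ has law $\mu$. The conditional Borel--Cantelli lemma shows that a.s.\ $E_x\subset E_{xy}$ for all $y\in\supp\mu$. So each $E_x$ agrees a.s.\ with $E=\bigcup_zE_z$.

For each $k$, the function $S_k(t)$ takes finitely many values on $[0,1]$. By the pigeonhole principle, $E$ holds if and only if it holds for the walk with its first $k$ steps deleted. Thus $E$ is a tail event, and $\prob(E)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for transient $\mu$]
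Suppose that $0\le\alpha\le1$ and $\sum n^{1-\alpha}p_n<\infty$, and fix $x$. Divide $[0,1]$ into $n$ equal intervals, and let $N_n$ count those that contain a time with $S_n(t)=x$. By Lemma \ref{union}, $\expe N_n\le2n\bp_n$, so $\sum n^{-\alpha}N_n<\infty$ a.s. The set of times at which $x$ is visited infinitely often therefore has dimension at most $\alpha$, and is empty if $\alpha=0$. A union over $x$ gives the first statement and the upper bound in the second.

If instead $\alpha\ge0$ and $\sum n^{1-\alpha}p_n=\infty$, then $\alpha<1$ by transience. Apply Lemmas \ref{returns} and \ref{limsup} with $\gamma=1-\alpha$ and $A_n^x=\{S_n=x\}$. They show that a.s.\ $\Rec\ne\emptyset$ and $\dim\Rec\ge\alpha$.
\end{proof}

\subsection{Recurrent Walks}

In this subsection $\mu$ is recurrent and $p_n=O(1/n)$. Thus $g(u)\to\infty$, and
\begin{equation}\label{slow}
g(au)-g(u)\le C(1+\log a)\qquad(a,u\ge1).
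\end{equation}
No other regularity of $g$ is available, so we measure the segments by $g$ itself.

\begin{lemma}\label{pair}
For $0<t\le1$ and all $n$,
$$\prob(T(0)>n,\ T(t)>n)\le C(2+|\log t|)^4q(n)^2 .$$
\end{lemma}

\begin{proof}
Let $s_k$ be the least even integer with $g(s_k)\ge k^2$, so that $k^2\le g(s_k)<k^2+2$. By (\ref{slow}), $s_k\ge e^{ck^2}$ and $s_{k+1}\ge e^{ck}s_k$ for large $k$. Put $N_k=k^6s_k$ and $L=2+|\log t|$. We take $k\ge\max(L,k_0)$, where $k_0$ is a large constant. Let $\F$ be generated by the first $s_k$ steps at times $0$ and $t$. Let $R_k$ be the event that the walk visits $\id$ at a step in
$$W_k=[s_k+N_k,\ s_{k+1}).$$

\smallskip\noindent\emph{One walk returns.} Define
$$\Delta(x)=\sum_{N_k\le j<s_{k+1}-s_k}\big(p_j-p_j(x^{-1})\big).$$
Lemma \ref{holder} shows that $\Delta\ge0$. Since $\expe\,p_j(S_{s_k}^{-1})=p_{j+s_k}$,
\begin{equation}\label{defect}
\expe\,\Delta(S_{s_k})\le\sum_{N_k\le j<N_k+s_k}p_j\le Ck^{-6}.
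\end{equation}
Given $S_{s_k}=x$, the expected number of visits to $\id$ during $W_k$ is
$$g(s_{k+1}-s_k)-g(N_k)-\Delta(x)\ge2k-C\log k-\Delta(x),$$
by (\ref{slow}). Given that there is a visit, the expected number is at most $g(s_{k+1})<(k+1)^2+2$. Hence
\begin{equation}\label{onelow}
\prob(R_k(0)\mid\F)\ge\frac2k-\frac{C\log k}{k^2}-\Delta(S_{s_k}(0)),
\end{equation}
and likewise at time $t$. In the other direction, a visit during $W_k$ starts a stretch of $s_{k+1}$ steps that contains $g(s_{k+1})$ visits on average. So
\begin{equation}\label{oneup}
\prob(R_k(0)\mid\F)\le\frac1{g(s_{k+1})}\sum_{N_k\le j<2s_{k+1}}\bp_j\le\frac Ck .
\end{equation}
Here and below we use $\sum_{a\le j<b}\bp_j\le2(g(b)-g(a))+2$.

\smallskip\noindent\emph{Both walks return.} Let $K$ be the number of steps in $(s_k,s_k+N_k]$ that are resampled by time $t$. Put $K_0=\lceil e^{-k}N_k/2\rceil$. Since $k\ge L$, each step is resampled with probability at least $e^{-k}$. Chebyshev's inequality and (\ref{slow}) give
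$$\prob(K<K_0)\le\frac{4e^k}{N_k}\le\frac C{k^2},\qquad g(K_0)\ge k^2-Ck .$$
Let $u$ and $u'$ be the first steps in $W_k$ at which $S(0)$ and $S(t)$, respectively, are at $\id$, with value $\infty$ if there is none. The strong Markov property at $u'$ gives
\begin{align*}
&g(s_{k+1})\,\prob(u\le u'<\infty,\ K\ge K_0\mid\F)\\
&\qquad\le\sum_{0\le j<2s_{k+1}}\prob(u<\infty,\ K\ge K_0,\ S_{u+j}(t)=\id\mid\F).
\end{align*}
For $n\in W_k$, condition further on the first $n$ steps at time $0$ and on which of them are resampled. This determines $K$ and the event $\{u=n\}$. It makes $S_{n+j}(t)$ a product of fixed elements and at least $K+j$ independent steps. By Lemma \ref{holder} and (\ref{oneup}), the right side above is at most
$$\prob(u<\infty\mid\F)\sum_{0\le j<2s_{k+1}}\bp_{K_0+j}\le\frac Ck\Big(2g(4s_{k+1})-2g(K_0)+2\Big)\le C .$$
The case $u'\le u$ is the same, by reversibility of the resampling. As $K$ is independent of $\F$, we conclude that
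\begin{equation}\label{both}
\prob(R_k(0)\cap R_k(t)\mid\F)\le C/k^2 .
\end{equation}

\smallskip\noindent\emph{Iteration.} Put $\pi_k=\prob(T(0)>s_k,\ T(t)>s_k)$. Inclusion--exclusion with (\ref{defect}), (\ref{onelow}) and (\ref{both}) yields
$$\pi_{k+1}\le\Big(1-\frac4k+\frac{C\log k}{k^2}\Big)\pi_k+\frac C{k^6},$$
and therefore
$$(k+1)^4\pi_{k+1}\le\Big(1+\frac{C\log k}{k^2}\Big)k^4\pi_k+\frac C{k^2}.$$
Both error terms are summable. Using $\pi_k\le1$ for $k\le\max(L,k_0)+1$, we get $\pi_k\le CL^4k^{-4}$ for all $k$. If $s_k\le n<s_{k+1}$, then $q(n)\ge ck^{-2}$ by Lemma \ref{qn}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for recurrent $\mu$]
The supremum in the theorem equals $1$, so we must show that $\dim\Tra=1$. Take $V_n=\one_{\{T>n\}}/q(n)$ in Lemma \ref{weights}. The first condition is clear, and the second holds for every $\beta>0$ by Lemma \ref{pair}. For $i\le n/2$, Lemma \ref{qn} and (\ref{slow}) give
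$$\expe[V_n;S_i=x]\le\prob(S_i=x,T>i)\,\frac{C_x\,q(n-i)}{q(n)}\le C_x\,\prob(S_i=x,T>i).$$
This is summable in $i$, because the expected number of visits to $x$ before time $T$ is finite.
\end{proof}

Together with Lemma \ref{decay}, this completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{cyclic}}

The group $G$ maps with finite kernel onto $\Z$ or onto the infinite dihedral group. So it acts on $\R$ by
$$x\cdot y=\sigma(x)y+b(x),$$
and the set $\{x:|b(x)|\le R\}$ has at most $C(R+1)$ elements. We may assume that $\expe\,b(X_1)=0$. Indeed, if $\sigma=1$ on $\supp\mu$ this follows from symmetry. Otherwise the affine map $y\mapsto\expe[X_1\cdot y]$ has slope different from $1$, and we move the origin to its fixed point.

Put $v=\expe\,b(X_1)^2>0$ and $r=\max_{\supp\mu}|b|$. Then
$$Y_n=b(S_n)=\sum_{i\le n}\sigma(S_{i-1})b(X_i)$$
is a martingale with $\expe Y_n^2=vn$. By the Chebyshev and Cauchy--Schwarz inequalities, $p_{2n}=\sum_xp_n(x)^2\ge cn^{-1/2}$. Lemma \ref{qn} now gives
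\begin{equation}\label{half}
\prob(yS_i\ne x\text{ for }1\le i\le n)\le C_{x,y}\,n^{-1/2}.
\end{equation}

\begin{lemma}\label{noflip}
If $\sigma$ is constant on $\supp\mu$, then $\Rec=[0,1]$ a.s.
\end{lemma}

\begin{proof}
Define
$$B_n=\{(-1)^jY_{jn}\ge\sqrt n/2\text{ for }j=1,\dots,6\}.$$
We first show that a.s.\ there are infinitely many $n\in\{2,4,8,\dots\}$ such that $B_n(t)$ holds for all $t$.

The signs $\sigma(S_i)$ are deterministic, so $Y_n(t)$ is a sum of independent bounded centered terms, and $e^tY_n(t)$ is a martingale in $t$. Given the steps at time $0$, the variance of $Y_n(1)$ is at most $nr^2$. By Doob's inequality there is a constant $M$ such that, with conditional probability at least $1/2$,
$$\max_{j\le6}\ \sup_{t\le1}\ |e^tY_{jn}(t)-Y_{jn}(0)|\le M\sqrt n .$$
By the central limit theorem, for large $n$ we have $(-1)^jY_{jn}(0)\ge(M+e)\sqrt n$ for all $j\le6$ with probability bounded below. Hence
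$$\limsup_{n=2^k\to\infty}\ \min_{j\le6}\ \inf_{t\le1}\ (-1)^jY_{jn}(t)/\sqrt n\ge1$$
with positive probability. This is a tail event, which proves the claim.

Now fix $x$. On $B_n$, between steps $jn$ and $(j+1)n$, $1\le j\le5$, the walk enters the finite set $\{|b|\le r\}$. After its first entrance at least $\sqrt n/(2r)-1$ steps of that stretch remain. Applying (\ref{half}) at these five entrances,
$$\prob(B_n,\ S_i\ne x\text{ for }n\le i\le6n)\le C_x\,n^{-5/4}.$$
By Lemma \ref{union}, this event occurs at some time with probability at most $C_x\,n^{-1/4}$. That is summable over powers of $2$. So a.s.\ $x$ is visited infinitely often at every time.
\end{proof}

\begin{lemma}\label{flip}
If $\sigma$ is not constant on $\supp\mu$, then $\dim\Tra\ge1/2$ a.s.
\end{lemma}

\begin{proof}
We apply Lemma \ref{weights} with
$$\tau=\min\{n:Y_n\le-1\},\qquad U_n=Y_n+1+r,\qquad V_n=U_n\one_{\{\tau>n\}}.$$
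The martingale $U_{n\wedge\tau}$ is positive and $U_\tau\le r$, so $\expe V_n\ge1$. For $i\le n$ the martingale property gives
$$\expe[V_n;S_i=x]\le(|b(x)|+1+r)\,\prob(S_i=x,\tau>i).$$
This is summable in $i$, since from $x$ the walk can reach $\{b\le-1\}$ before returning to $x$.

For the second condition, put $\theta=1-e^{-t}$, $m=\expe\,\sigma(X_1)\in(-1,1)$ and
$$\chi_n=\sigma(S_n(0))\,\sigma(S_n(t)).$$
The two versions of a step are independent with probability $\theta$, and equal otherwise. So, given the first $n$ steps at both times, the expected increments of $U_n(0)U_n(t)$ and of $\chi_n$ are
\begin{equation}\label{drifts}
(1-\theta)v\,\chi_n\qquad\text{and}\qquad-\theta(1-m^2)\,\chi_n .
\end{equation}
Thus $U_n(0)U_n(t)+\kappa\chi_n$ is a martingale, where $\kappa=(1-\theta)v/(\theta(1-m^2))$. Stop it at $\zeta=n\wedge\tau(0)\wedge\tau(t)$. Since $U_\zeta(0)U_\zeta(t)\ge V_n(0)V_n(t)$,
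$$\expe[V_n(0)V_n(t)]\le(1+r)^2+\kappa\,\expe[1-\chi_\zeta].$$
Let $J$ be the index of the first step resampled by time $t$. It is geometric with parameter $\theta$, and independent of $\tau(0)$. If $J>\tau(0)$ then $\chi_\zeta=1$. Applying (\ref{half}) to a point $x$ with $b(x)\le-1$ gives $\prob(\tau\ge j)\le Cj^{-1/2}$. Therefore
$$\expe[1-\chi_\zeta]\le C\,\expe J^{-1/2}\le C\theta^{1/2}.$$
Hence $\expe[V_n(0)V_n(t)]\le Ct^{-1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
It remains to show that $\dim\Exc\le1/2$. Fix $x$ and $k$, and divide $[0,1]$ into $n$ equal intervals. By (\ref{half}) and Lemma \ref{union}, the expected number of these that contain a time at which $x$ is not visited after step $k$ is $O(n^{1/2})$. By Fatou's lemma the set of such times a.s.\ has dimension at most $1/2$. Take the union over $x$ and $k$.
\end{proof}

\section{Proof of Theorem \ref{speed}}

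\subsection{The Upper Speed}

\begin{proof}[Proof of the first statement]
Fix $\epsilon>0$ and choose $k$ with $\expe|S_k|\le(\ell+\epsilon)k$. Cut the walk into blocks of $k$ steps. The triangle inequality and Hoeffding's inequality give $\prob(|S_n|\ge(\ell+2\epsilon)n)\le Ce^{-cn}$. By Lemma \ref{union} and the Borel--Cantelli lemma, a.s.\ the upper limit is at most $\ell$ for all $t$.

For the reverse inequality let $r=\max_{\supp\mu}|\cdot|$, and choose an integer $M\ge2$ with $\epsilon M\ge r+\ell$. If $|S_n|\le(\ell-2\epsilon)n$ for all $n\ge M^{j_0}$, then for all $j\ge j_0$
$$|S_{M^j}^{-1}S_{M^{j+1}}|\le rM^j+(\ell-2\epsilon)M^{j+1}\le(\ell-\epsilon)(M^{j+1}-M^j).$$
Consider the events that the left side is at most the right side. They are independent, and their probabilities tend to $0$ by Kingman's theorem. So they hold for all $j_0\le j<J$ with probability $o(M^{-J})$. By Lemma \ref{union}, a.s.\ there is no time at which they hold for all $j\ge j_0$.
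\end{proof}

\subsection{The Group}

We construct a walk of positive speed that has a shortcut available whenever a certain one-dimensional projection stays in a small interval. Staying there will be a rare event, but one that decorrelates quickly in $t$.

Let $D_\infty$ be the group of maps $y\mapsto\pm y+z$ of $\Z$, generated by $\mathsf u(y)=y+1$ and $\mathsf f(y)=-y$. Let
$$B=\Big(\bigoplus_\Z\Z/2\Z\Big)\rtimes D_\infty,\qquad(\phi,d)(\phi',d')=(\phi+\phi'\circ d^{-1},dd').$$
Right multiplication by $\mathsf l=(\one_{\{0\}},\id)$ switches the value of $\phi$ at $d(0)$.

Let $A=\{a_1<a_2<\cdots\}$ be a set of positive integers, to be chosen later, with
\begin{equation}\label{sparse}
\sum_i2^{-i}a_i\le6 .
\end{equation}
Let $B_0=\{(\phi,\id):\phi=0\text{ on }A\}$. The group $B$ acts on the coset space $\Omega=B/B_0$, which has base point $o=B_0$. The point $(\phi,d)o$ records exactly $d$ and the restriction of $\phi$ to $d(A)$. Our group is
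$$G=\Big(\bigoplus_\Omega\Z/2\Z\Big)\rtimes B .$$
Right multiplication of $(\Phi,h)\in G$ by $\mathsf s=(\one_{\{o\}},\id)$ switches the value of $\Phi$ at $ho$. The group $G$ is solvable and is generated by $\mathsf u,\mathsf f,\mathsf l,\mathsf s$. We use the word length for these generators. Let $\mu$ be the law of
$$\mathsf s^{\epsilon_1}\,\mathsf l^{\epsilon_2}\,w\,\mathsf l^{\epsilon_3}\,\mathsf s^{\epsilon_4},$$
where the $\epsilon_i$ are fair bits, $w$ is uniform on $\{\mathsf u,\mathsf u^{-1},\mathsf f\}$, and all five are independent. This measure is symmetric and its support generates $G$.

Write $S_n=(\Phi_n,h_n)$, $h_n=(\phi_n,d_n)$ and $Y_n=d_n(0)$. The increments of $Y$ are independent and uniform on $\{-1,0,1\}$. For $n\ge1$, given $(d_k)$, the support of $\phi_n$ is a uniform subset of $\{Y_0,\dots,Y_n\}$. Given $(h_k)$, the support of $\Phi_n$ is a uniform subset of the inverted orbit
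$$O_n=\{h_ko:0\le k\le n\}.$$

\begin{lemma}\label{positive}
The speed $\ell$ is positive.
\end{lemma}

\begin{proof}
Let $M_n=\max_{k\le n}Y_k$. For $n\ge1$,
$$\prob(h_no=o)\le\expe\big[\one_{\{Y_n=0\}}2^{-|A\cap[1,M_n]|}\big].$$
After $Y$ first reaches $M\ge0$, it hits $0$ before $M+1$ with probability $1/(M+1)$. It then makes on average $3(M+1)$ visits to $0$ before reaching $M+1$. So the expected number of $n$ with $Y_n=0$ and $M_n=M$ is $3$. By (\ref{sparse}),
$$\sum_{n\ge1}\prob(h_no=o)\le3\sum_{M\ge0}2^{-|A\cap[1,M]|}\le3\sum_{i\ge0}2^{-i}a_{i+1}<\infty .$$
Write $h_n=y_1\cdots y_n$. The Markov chain $y_n\cdots y_1o$ has the same one-dimensional marginals as $h_no$. Hence with some probability $c>0$ it never returns to $o$. Reversing the order of the steps,
$$\prob(h_ko\notin O_{k-1})=\prob(y_i\cdots y_ko\ne o\text{ for }1\le i\le k)\ge c .$$
Thus $\expe|S_n|\ge\expe|\supp\Phi_n|=\frac12\expe|O_n|\ge cn/2$.
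\end{proof}

\begin{lemma}\label{shortcut}
There is an absolute constant $C$ such that if $L,i\ge1$, $a_{i+1}>2L$ and $\max_{k\le n}|Y_k|\le L$, then $|S_n|\le CL2^i$.
\end{lemma}

\begin{proof}
For $k\le n$, the function $\phi_k$ is supported in $[-L,L]$ and $|d_k(0)|\le L$. So $\phi_k$ vanishes at $d_k(a_j)$ for $j>i$. Every point of $O_n$ therefore has the form $(\phi,d)o$, with $|d(0)|\le L$ and $\phi$ supported in $d(\{a_1,\dots,a_i\})$.

We write a word that passes through all these $(\phi,d)$. A closed tour of length $O(L)$ in $\mathsf u,\mathsf f$ visits every such $d$. At each $d$, once, run through the $2^i$ choices of $\phi$ along the cyclic binary Gray code, returning to $\phi=0$. The code switches the $j$th bit at most $2^{i-j+1}$ times. Each such switch is made by the word $\mathsf u^{a_j}\mathsf l\,\mathsf u^{-a_j}$. By (\ref{sparse}), the cost at each $d$ is at most
$$\sum_{j\le i}2^{i-j+1}(2a_j+1)\le26\cdot2^i .$$
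Insert one letter $\mathsf s$ for each point of $\supp\Phi_n$, at a moment when the word passes through it. The result represents $(\Phi_n,\id)$ and has length $O(L2^i)$. Finally, append a word of length $O(L)$ for $h_n$.
\end{proof}

\subsection{The Slow Times}

\begin{proof}[Proof of the second statement]
The law of the dynamical process $Y$ does not depend on $A$. Fix $t>0$. The martingales $Y(0)$ and $Y(t)$ have bounded increments of conditional variance $2/3$. As in (\ref{drifts}), their predictable covariation after $n$ steps is $\frac23e^{-t}\sum_{k<n}\chi_k$. Here $\chi_k$ is a product of $k$ independent identically distributed signs of mean $1-\frac89(1-e^{-t})\in(0,1)$. So the covariation is $o(n)$ in $L^2$. By the martingale invariance principle \cite[Theorem 7.1.4]{EK}, the rescaled pair converges to two \emph{independent} Brownian motions.

For integers $j,L\ge1$ let
$$F_{j,L}=\Big\{\max_{k\le j^3L^2}|Y_k|\le L\Big\}.$$
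As $L\to\infty$, the probability of $F_{j,L}$ tends to a positive limit, which we call $2c_j$. Put $\eta_j=e^{-j/c_j}$. For all sufficiently large $L$,
\begin{equation}\label{decor}
\prob(F_{j,L})\ge c_j,\qquad\operatorname{Cov}\big(\one_{F_{j,L}(0)},\one_{F_{j,L}(t)}\big)\le c_j^2/j\quad\text{for all }t\ge\eta_j .
\end{equation}
For $t=\eta_j$ this follows from the previous paragraph. For larger $t$ it follows because covariances of a reversible chain are nonincreasing in time.

We now choose $A$. Given integers $i_1<i_2<\cdots$, put
$$L_j=\lfloor2^{i_j}/j^2\rfloor,\qquad n_j=j^3L_j^2,\qquad F_j=F_{j,L_j}.$$
Set $a_1=1$, $a_{i_j+1}=2L_j+1$, and $a_{i+1}=a_i+1$ for all other $i$. Choose the $i_j$ successively, so large that $(a_i)$ is increasing and (\ref{decor}) holds for $L=L_j$. For $i_j<i\le i_{j+1}$ we have $a_i\le i+2L_j$. Hence $\sum2^{-i}a_i\le2+2\sum j^{-2}<6$, which is (\ref{sparse}).

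Lemma \ref{positive} gives $\ell>0$. On $F_j$, Lemma \ref{shortcut} gives
$$|S_{n_j}|\le CL_j2^{i_j}\le Cj^2L_j^2=Cn_j/j .$$
So the lower speed is zero at every time at which infinitely many $F_j$ occur.

Let $\nu$ be a $\gamma$-measure and let $Q$ be a countable dense subset of $\supp\nu$. Then $Q$ contains at least $c\eta_j^{-\gamma}$ points at mutual distance at least $\eta_j$. For large $j$ this number exceeds $j/c_j$. By (\ref{decor}) and Chebyshev's inequality, $F_j$ fails at all of these points with probability at most $2/j$. Thus a.s.\ there are infinitely many $j$ such that $F_j(t)$ holds for some $t\in Q$. By Lemma \ref{limsup}, the set of times with zero lower speed has dimension at least $1-\gamma$. Since $\gamma>0$ is arbitrary, the dimension is $1$.
\end{proof}

\subsection{Limits of the Technique}

We close with two remarks and a question.

\begin{enumerate}
\item Symmetry cannot be dropped from Theorem \ref{main}. On $\Z$, let $\mu(-k)=ck^{-3}$ for $k\ge1$ and put the remaining mass at $1$, with $c$ so small that the mean is positive. One long step can cancel all the others, which gives $p_n\ge c'n^{-2}$ for large $n$. So $\sum np_n=\infty$. Yet the walk tends to $+\infty$ at all times, by the dynamical law of large numbers of \cite{BHPS}.

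\item Among symmetric walks on finitely generated groups, Theorems \ref{main} and \ref{cyclic} leave out one family: recurrent walks on virtually cyclic groups that have unbounded steps and do not satisfy $p_n=O(1/n)$.

\item Do times of the kind found in \cite{AH}, lying in neither $\Rec$ nor $\Tra$, exist in every sensitive case of Corollary \ref{table}? Our theorems bound their dimension from above, but do not produce them.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AH} G. Amir and C. Hoffman. A special set of exceptional times for dynamical random walk on $\Z^2$. \emph{Electron. J. Probab.} 13 (2008).

\bibitem{AV} G. Amir and B. Vir\'ag. Speed exponents of random walks on groups. \emph{Int. Math. Res. Not.} (2017).

\bibitem{BE} L. Bartholdi and A. Erschler. Growth of permutational extensions. \emph{Invent. Math.} 189 (2012).

\bibitem{BB} I. Benjamini and J. Brieussel. Noise sensitivity of random walks on groups. \emph{ALEA} 20 (2023).

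\bibitem{BHPS} I. Benjamini, O. \olle, Y. Peres and J. E. Steif. Which properties of a random sequence are dynamically sensitive? \emph{Ann. Probab.} 31 (2003).

\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence.} Wiley, 1986.

\bibitem{FK} T. Fack and H. Kosaki. Generalized $s$-numbers of $\tau$-measurable operators. \emph{Pacific J. Math.} 123 (1986).

\bibitem{Ha} J. Hawkes. Trees generated by a simple branching process. \emph{J. London Math. Soc.} 24 (1981).

\bibitem{HSC} W. Hebisch and L. Saloff-Coste. Gaussian estimates for Markov chains and random walks on groups. \emph{Ann. Probab.} 21 (1993).

\bibitem{H} C. Hoffman. Recurrence of simple random walk on $\Z^2$ is dynamically sensitive. \emph{ALEA} 1 (2006).

\bibitem{KLM} D. Khoshnevisan, D. A. Levin and P. J. M\'endez-Hern\'andez. Exceptional times and invariance for dynamical random walks. \emph{Probab. Theory Related Fields} 134 (2006).

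\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao. Limsup random fractals. \emph{Electron. J. Probab.} 5 (2000).

\bibitem{LPS} R. Lyons, Y. Peres and O. Schramm. Markov chain intersections and the loop-erased walk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003).

\bibitem{PR} M. Prigent and M. I. Roberts. Noise sensitivity and exceptional times of transience for a simple symmetric random walk in one dimension. \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem{TV} P. H. Tiep and V. H. Vu. Non-abelian Littlewood--Offord inequalities. \emph{Adv. Math.} 302 (2016).

\bibitem{W} W. Woess. \emph{Random Walks on Infinite Graphs and Groups.} Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
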